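# Short Proofs for the Hardness of Dynamic Tree Edit Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Nogler, and Saha [ITCS 2026] proved that, under the Combinatorial $k$-Clique Conjecture, combinatorial algorithms for dynamic unweighted Tree Edit Distance need almost quadratic time per operation, even over a constant alphabet. Their proof builds clique gadgets for String Edit Distance and then determines the shape of an optimal tree-alignment by a series of exchange arguments.

We give a proof that needs neither step. A vertex set is encoded by its characteristic vector, the trees use three labels, and correctness follows from one count that applies to every alignment. Similar counts give short, self-contained proofs of their other two main theorems, on weighted Tree Edit Distance and on RNA Folding and Dyck Edit Distance. No static lower bound is used as a black box.

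## 1 Introduction

The Tree Edit Distance (TED) of two ordered labeled trees is the least number of node insertions, deletions, and relabelings that turn one into the other [Tai79]. It can be computed in cubic time for arbitrary costs [DMRW10], and in truly subcubic time for unit costs [Mao21, NPS+25].

In the dynamic problem, the input changes by one edit at a time. For strings, the distance can be maintained in near-linear time per update [CKM20]. For trees, a distance capped at $d$ can be maintained in $\tilde O(d^7)$ amortized time [HKNS26]. Without a cap, Hu, Nogler, and Saha [HNS26] proved an almost quadratic conditional lower bound for combinatorial algorithms, which separates trees from strings. We know of no other proof of this bound.

**Dyck Edit Distance and RNA Folding.** The same paper gives cubic per-operation bounds for these two problems and for weighted TED. Those proofs import the static hard instances of Abboud, Backurs, and Vassilevska Williams [ABVW15] and of Bringmann, Gawrychowski, Mozes, and Weimann [BGMW20], together with structural results on their optimal solutions. They also use a reduction of Chang [Cha16].

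*Question: How much of this machinery do the dynamic lower bounds need?*

### Our Results

We reprove the three main theorems of [HNS26] from the definitions. The source problems are the following.

> **Min-Weight $k$-Clique.** Given an edge-weighted graph on $n$ vertices, find the least total weight of a $k$-clique.
>
> **$k$-Clique Detection.** Given a graph on $n$ vertices, decide whether it has a $k$-clique.

**Conjecture 1.1.** For every $\varepsilon>0$ there is a $c>0$ such that for no $k\ge3$ is Min-Weight $k$-Clique with weights in $\{1,\dots,n^{ck}\}$ solvable in time $O(n^{k(1-\varepsilon)})$.

**Conjecture 1.2.** For no $k\ge 3$ and $\varepsilon>0$ does $k$-Clique Detection have a combinatorial $O(n^{k-\varepsilon})$-time algorithm.

As usual, "combinatorial" informally excludes fast matrix multiplication. Our reductions only list cliques and write down trees, strings, and cost tables. We write $p(N)$, $u(N)$, $q(N)$ for the preprocessing, update, and query times on instances of size $O(N)$.

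Our principal result is a short proof of the separation between trees and strings.

**Main Theorem 1** ([HNS26])**.** *Assume Conjecture 1.2 and let $\varepsilon>0$. No combinatorial algorithm for dynamic unweighted TED has $p(N)+N(u(N)+q(N))=O(N^{3-\varepsilon})$, even over an alphabet of constant size.*

Three labels suffice, and the proof extends to arbitrary polynomial preprocessing time (Remark 4.3).

**Main Theorem 2** ([HNS26])**.** *Assume Conjecture 1.1 and let $\varepsilon>0$. No algorithm for dynamic weighted TED over an alphabet of size $O(N)$ has $p(N)+N(u(N)+q(N))=O(N^{4-\varepsilon})$.*

A recent preprint of Alman and Vassilevska Williams [AVW26] gives a truly subcubic algorithm for All-Pairs Shortest Paths, which refutes Conjecture 1.1. The remaining content of Main Theorem 2 is the reduction from Min-Weight 4-Clique, and this reduction is what we prove.

**Main Theorem 3** ([HNS26])**.** *Assume Conjecture 1.2 and let $\varepsilon>0$. No combinatorial algorithm for dynamic RNA Folding or dynamic Dyck Edit Distance has $p(N)+N(u(N)+q(N))=O(N^{4-\varepsilon})$, even over an alphabet of constant size.*

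## 2 Overview

All three reductions follow the plan of [HNS26]. Most of the instance is fixed, a small part names a clique or a vertex, and each round rewrites that part and makes one query.

**Lower Bound for Dynamic Unweighted TED.** We keep the outline of the trees in [HNS26]: two mirrored spines that list all $k$-cliques, spare nodes at the top and bottom, and a long tail. We change what the trees are made of and how they are analyzed.

In [HNS26], adjacency of two cliques is tested by the edit distance of two strings, built in two layers from binary vertex names and padding. Long runs of separator nodes then select one clique in each tree. In our trees every gadget is a path of exactly $n$ nodes spelling a characteristic vector. Two such paths can be fully aligned in only one way, and the matches then count an intersection. So no string gadget lemma is needed. The side gadgets themselves do the selecting, so the separators disappear too.

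For the analysis, we look only at the highest and lowest aligned pairs among the spine gadgets. Every side gadget attached between them is unaligned. Widening this window by one gadget therefore loses $n$ aligned pairs and gains at most $k<n$ matches. This count replaces the normal form for optimal alignments and the exchange arguments.

**Lower Bound for Dynamic Weighted TED.** The comb-shaped trees and the rewards linear in the indices come from [BGMW20], and the use of three nodes for the fourth vertex comes from [HNS26]. We give two of those nodes a second job: they close the window on the spine from above. A single spine pair then replaces the telescoping sum of [BGMW20] and its analysis.

**Lower Bound for Dynamic RNA Folding and Dyck Edit Distance.** We use three delimited lists of cliques as in [ABVW15], with a fourth clique placed as in [HNS26]. Adjacency becomes a subsequence test, written coordinate by coordinate as is common in reductions from Orthogonal Vectors (e.g., [BK15]). The window count again gives soundness. Writing every letter twice lets one string serve both problems. Repeated letters also appear in Chang's general reduction [Cha16], which we do not need.

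**Organization of the Paper.** Section 3 fixes notation. Sections 4, 5, and 6 prove Main Theorems 1, 2, and 3, and can be read independently.

## 3 Preliminaries

**Sets and Graphs.** Let $[a..b]=\{a,\dots,b\}$. Graphs are simple and have vertex set $V=[1..n]$. For $X\subseteq V$, let $\Gamma(X)$ be the set of vertices adjacent to all of $X$. Thus $X\subseteq\Gamma(Y)$ says that $X$ and $Y$ are disjoint and completely joined.

**Tree Edit Distance.** For distinct nodes $u,v$ of an ordered tree, exactly one of four relations holds: $u$ is *above* $v$ (a proper ancestor), *below* $v$, *left* of $v$, or *right* of $v$. An *alignment* of $T$ and $T'$ is a one-to-one set of pairs $\mathcal A\subseteq T\times T'$ that preserves these relations. It pays a relabeling for each pair with different labels, and a deletion or insertion for each unaligned node. When the costs form a metric, $\mathsf{ted}(T,T')$ is the least cost of an alignment [Tai79]. This is also the working definition in [HNS26].

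A *match* is a pair with equal labels. Let $\mathsf{sim}(\mathcal A)$ be $|\mathcal A|$ plus the number of matches in $\mathcal A$. For unit costs,
$$\mathsf{ted}(T,T')=|T|+|T'|-\max_{\mathcal A}\mathsf{sim}(\mathcal A).\tag{1}$$

**RNA Folding.** Each *opening* letter $\sigma$ has a *closing* letter $\sigma'$. A *folding* of a string $S$ is a set of disjoint pairs of positions, each holding some $\sigma$ and $\sigma'$ in either order, such that no two pairs cross. Here $(a,b)$ and $(c,d)$ *cross* if $a<c<b<d$. The largest size of a folding is $\mathsf{score}(S)$.

**Dyck Edit Distance.** The least number of insertions, deletions, and substitutions that make $S$ a balanced bracket string is $\mathsf{dyck}(S)$.

In each dynamic problem, an update is one edit of the input and a query asks for the current value.

## 4 Lower Bounds for Dynamic Unweighted TED

Fix a graph on $n>k$ vertices, and let $X_1,\dots,X_m$ be its $k$-cliques, where $m\ge1$. The *block encoding* $U\subseteq V$ is a path of $n$ nodes whose $v$-th node from the top has label $\mathtt 1$ if $v\in U$ and label $\mathtt 0$ otherwise.

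**Definition 4.1.** For a nonempty set $Z\subseteq V$, the tree $T(Z)$ has three parts.

1. The *spine* is a path. From top to bottom it consists of the root, blocks $S_1,\dots,S_m$, and a *tail* of $L=12mn$ nodes. Block $S_a$ encodes $X_a$. The root and the tail are labeled $\mathtt 1$.
2. The *teeth* $R_1,\dots,R_m$ are blocks to the right of the spine. Tooth $R_a$ hangs from the last node of $S_a$ and encodes $\Gamma(X_a)$.
3. The *slots* $Q_{-m},\dots,Q_m$ are blocks to the left of the spine, in this order from left to right. Those of negative index hang from the root, and the others hang from the last node of $S_m$. Slot $Q_0$ encodes $Z$, and all other slots encode $\emptyset$.

The tree $T'(Z)$, with blocks $S'_a,R'_a,Q'_c$, is the mirror image of $T(Z)$ with two changes: $S'_a$ encodes $\Gamma(X_a)$, and all blocks use the label $\mathtt 2$ in place of $\mathtt 0$.

```
                 T(Z)                        T'(Z)

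Q_-m ... Q_-1 -- root                        root -- Q'_-1 ... Q'_-m
                  |                           |
                 S_1 -- R_1          R'_1 -- S'_1
                  :                           :
  Q_0 ... Q_m -- S_m -- R_m          R'_m -- S'_m -- Q'_m ... Q'_0
                  |                           |
                 tail                        tail
```

Two facts are immediate from the definition.

* **(F1)** Only nodes labeled $\mathtt 1$ can be matched. If all nodes of a block encoding $U$ are aligned into a block encoding $U'$, then the $v$-th node is aligned with the $v$-th node, which gives $|U\cap U'|$ matches.
* **(F2)** Tooth $R_a$ is below the nodes of $S_i$ if $a\ge i$, and right of them otherwise. For every $j$, slot $Q'_c$ is below the nodes of $S'_j$ if $c\ge0$, and right of them otherwise. The indices of both the $R_a$ and the $Q'_c$ increase from right to left. The mirrored statements hold for $R'_a$ and $Q_c$.

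**Theorem 4.2.** *Let $D=2(L+1)+(2m+1)n+k+2|Z|$. The trees $T(Z)$ and $T'(Z)$ have an alignment $\mathcal A$ with $\mathsf{sim}(\mathcal A)\ge D$ if and only if there are $i,j\in[1..m]$ with*
$$X_i\subseteq\Gamma(X_j),\qquad Z\subseteq\Gamma(X_i),\qquad Z\subseteq\Gamma(X_j).\tag{2}$$

*Proof.* Suppose that (2) holds. Align, node by node, the two roots, the two tails, $S_i$ with $S'_j$, and, for every $a\in[1..m]$, $R_a$ with $Q'_{a-i}$ and $Q_{a-j}$ with $R'_a$. By (F2), this is an alignment. The roots and tails contribute $2(L+1)$ to $\mathsf{sim}$. The blocks give $(2m+1)n$ pairs and, by (F1), $k+2|Z|$ matches. The total is $D$.

Conversely, let $\mathcal A$ be any alignment with $\mathsf{sim}(\mathcal A)\ge D$.

*The tails.* Each tree has $1+(4m+1)n\le L/2$ nodes outside its tail. If no pair joined the two tails, we would have $|\mathcal A|\le L$ and $\mathsf{sim}(\mathcal A)\le2L<D$. So some pair joins them. Relations to this pair are preserved, so spine nodes are aligned only with spine nodes, and teeth only with slots.

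List the spine pairs from top to bottom. Only the first can contain a root, and only the last $L$ can contain a tail node. Discarding all pairs with a root or a tail node therefore leaves an alignment $\mathcal B$ with
$$\mathsf{sim}(\mathcal B)\ge(2m+1)n+k+2|Z|.\tag{3}$$
There are at most $2mn$ tooth–slot pairs. At most $2|Z|$ of them are matches, because the slots of each tree contain $|Z|$ ones. Hence $\mathcal B$ contains a spine pair.

*The count.* Let the highest spine pair of $\mathcal B$ lie in $S_i\times S'_j$ and the lowest in $S_{i+s}\times S'_{j+t}$, where $s,t\ge0$. The $s$ teeth $R_i,\dots,R_{i+s-1}$ are below the highest pair but not below the lowest. By (F2), every slot is below both or below neither. So these teeth are entirely unaligned, and likewise so are the $t$ teeth $R'_j,\dots,R'_{j+t-1}$. Counting the teeth of $T$, the teeth of $T'$, and the spine pairs gives
$$|\mathcal B|\le n(m-s)+n(m-t)+n(\min(s,t)+1)=(2m+1)n-n\max(s,t).$$
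The blocks $S_i,\dots,S_{i+s}$ contain $k(s+1)$ ones, so $\mathcal B$ has at most $k(s+1)+2|Z|$ matches. With (3), this yields $n\max(s,t)\le ks$. Since $n>k$, we get $s=t=0$, and all the bounds just used are tight.

*The equality case.* Tightness says that $S_i$ is fully aligned with $S'_j$ and gives $k$ matches. By (F1), $X_i\subseteq\Gamma(X_j)$.

It also says that every tooth node is aligned and that all ones of $Q_0$ and $Q'_0$ are matched. A tooth is a path, and no slot is above another, so each tooth fills exactly one slot. In particular, some tooth $R_a$ fills $Q'_0$, and $Z\subseteq\Gamma(X_a)$ by (F1). By (F2), the teeth that fill slots of nonnegative index are exactly $R_i,\dots,R_m$. As $Q'_0$ is the rightmost such slot, it holds the rightmost of these teeth, so $a=i$. The mirrored argument gives $Z\subseteq\Gamma(X_j)$. ∎

**Proof of Main Theorem 1.** Suppose that such an algorithm exists. We may assume $\varepsilon\le1$. Put $k=\lceil4/\varepsilon\rceil$ and $N=n^{k+1}$. To detect a $3k$-clique, list the $m\le n^k$ cliques of size $k$, answering no if there are none. Build $T(X_1)$ and $T'(X_1)$. This takes time $O(N)$, and the trees have size $O(N)$.

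Now let $Z$ run through $X_1,\dots,X_m$. Only $Q_0$ and $Q'_0$ depend on $Z$, so each round takes at most $4k$ relabelings and one query. By (1) and Theorem 4.2, the answer tells us whether $Z$ lies in a $3k$-clique. The total time is
$$O\big(N+p(N)+N(u(N)+q(N))\big)=O\big(n^{(k+1)(3-\varepsilon)}\big)=O(n^{3k-1}),$$
contrary to Conjecture 1.2. ∎

**Remark 4.3.** Theorem 4.2 does not require $|Z|=k$. Suppose that $p(N)=O(N^c)$ for some $c\ge1$ and that $u(N)+q(N)=O(N^{2-\varepsilon})$. Keep $k$ as above, and let $Z$ run through the cliques of size $\ell=\lceil c(k+1)\rceil$. This detects a $(2k+\ell)$-clique in time $O(n^{\ell+(k+1)(2-\varepsilon)})=O(n^{2k+\ell-1})$. So the lower bound survives any polynomial preprocessing time.

## 5 Lower Bounds for Dynamic Weighted TED

Fix a graph with edge weights $w(u,v)\in[1..W]$, and put $K=6W$. Let $g(u,v)=K-w(u,v)$ for an edge $uv$, and let $g(u,v)=0$ otherwise, including when $u=v$. For vertices $x,i,j,k$, let $f(x,i,j,k)$ be the sum of $g$ over their six pairs. A 4-clique of weight $z$ has $f=6K-z\ge5K$, and every other quadruple has $f<5K$. So it suffices to maximize $f$.

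**Definition 5.1.** For $x\in V$, the tree $T_x$ has the spine $a_0,\dots,a_n,b_0,\dots,b_{n+1}$, from top to bottom. For $h\in[0..n]$, leaves $\alpha_h$ and $\beta_h$ hang to the right of the spine from $a_h$ and $b_h$, respectively. One more leaf $y$ hangs to the left from $a_0$. The tree $T'_x$ is the mirror image, with primed names. Each node is labeled by its name, and the labels of $y$, $y'$, and $\beta'_0$ also record $x$.

Put $M=(n+5)K$ and $H=5Mn$. For $i,j,k\in[1..n]$, assign the following *rewards*. All other pairs of labels have reward $0$.

| Type | Pair | Reward |
|---|---|---|
| 1 | $(y,\alpha'_{j-1})$ | $H+Mj+g(x,j)$ |
| 2 | $(b_{k+1},\alpha'_j)$ | $H-M(j+k)+g(j,k)$ |
| 3 | $(\beta_k,\beta'_0)$ | $H+g(x,k)$ |
| 4 | $(\beta_{k-1},\beta'_k)$ | $H+2Mk$ |
| 5 | $(\alpha_i,b'_{k+1})$ | $H-M(i+k)+g(i,k)$ |
| 6 | $(\alpha_{i-1},y')$ | $H+Mi+g(x,i)$ |
| 7 | $(a_i,a'_j)$ | $g(i,j)$ |

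Insertions and deletions cost $2H$. Changing a label to a different one costs $4H$ minus the reward of the two labels, in either direction.

All these costs lie between $2H$ and $4H$, so they form a metric. An alignment costs $2H(|T_x|+|T'_x|)$ minus its total reward.

**Lemma 5.2.** *The largest total reward of an alignment is $6H+\max_{i,j,k}f(x,i,j,k)$.*

*Proof.* Given $i,j,k$, take the seven pairs in the table. In both trees, the nodes of types 1–6 appear in this order from left to right. The node of type 7 is right of the first, above the middle four, and left of the last. So this is an alignment, and its reward is $6H+f(x,i,j,k)$.

Conversely, it suffices to consider an alignment with reward greater than $6H$. Each of types 1–6 occurs at most once:

* types 1, 3, and 6 use a fixed node;
* types 2 and 5 align nodes of a path with leaves;
* two pairs of type 4 would appear in opposite orders in the two trees.

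Type 7 occurs at most $n$ times, so the $g$-terms total at most $M$. The $M$-terms total at most $4Mn$. As $4Mn+M\le H$, each of types 1–6 must occur. Write $i_r,j_r,k_r$ for the indices used by type $r$.

For each $r\le5$, one of the trees puts type $r$ to the left of type $r+1$ whatever the indices are. This tree is $T_x$ for $r=1,4$ and $T'_x$ for $r=2,3,5$. Reading these five relations in the other tree gives
$$j_1\le j_2,\qquad k_3\le k_2,\qquad k_4\le k_3,\qquad k_4\le k_5,\qquad i_6\le i_5.$$
The $M$-terms total $-M\big((j_2-j_1)+(k_2-k_4)+(k_5-k_4)+(i_5-i_6)\big)$. Since the reward exceeds $6H$, all four differences vanish. So types 1–6 use common indices $i,j,k$.

Finally, consider a pair $(a_s,a'_t)$ of type 7. The node $a'_t$ is above $b'_{k+1}$ but not above $y'$. Hence $a_s$ is above $\alpha_i$ but not above $\alpha_{i-1}$, which means $s=i$. Symmetrically, $t=j$. The reward is therefore at most $6H+f(x,i,j,k)$. ∎

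**Proof of Main Theorem 2.** We may assume $\varepsilon\le1$. The trees and the alphabet have size $O(n)$, and one cost table, built in time $O(n^2)$, serves all $x$. Let $x$ run through $V$, with three relabelings and one query per round. By Lemma 5.2, the answers determine $\max f$. An algorithm as in the statement would thus solve Min-Weight 4-Clique with any polynomially bounded weights in time $O(n^{4-\varepsilon})$. ∎

## 6 Lower Bounds for Dynamic RNA Folding and Dyck Edit Distance

A *twin* consists of two adjacent equal letters. Call a folding *tidy* if each pair has its opening letter on the left and the unpaired letters can be partitioned into twins.

**Lemma 6.1.** *Every string $S$ satisfies $\mathsf{dyck}(S)\ge|S|/2-\mathsf{score}(S)$. If $F$ is a tidy folding of $S$, then $\mathsf{dyck}(S)\le|S|/2-|F|$.*

*Proof.* Suppose that $d$ edits make $S$ balanced. The bracket pairs of the result that consist of two unedited letters form a folding of $S$. Every other letter of $S$ was deleted, was substituted, or is the mate of an inserted or substituted letter. Each edit accounts for at most two such letters, so $|S|-2\,\mathsf{score}(S)\le2d$.

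For the second claim, turn each of the $|S|/2-|F|$ twins into some $\sigma\sigma'$ by one substitution. The result is balanced. ∎

For each *color* $c\in[1..6]$, take opening letters $\mathtt 0_c,\mathtt 1_c$. For $U\subseteq V$, form $O_c(U)$ by writing, for $v=1,\dots,n$, the string $\mathtt 1_c\mathtt 1_c\mathtt 0_c\mathtt 0_c$ if $v\in U$ and the string $\mathtt 0_c\mathtt 0_c$ otherwise. When $|U|=k$, its length is $\lambda=2(n+k)$. Let $C_c(U)$ be the reverse of $O_c(\Gamma(U))$, written in closing letters.

**Lemma 6.2.** *Some folding of $O_c(X)\,C_c(Y)$ pairs all letters of $O_c(X)$ if and only if $X\subseteq\Gamma(Y)$. In that case, a tidy folding does so.*

*Proof.* The pairs of such a folding are nested, so it is the same thing as an embedding of $O_c(X)$ into $O_c(\Gamma(Y))$ as a subsequence. Both strings have $2n$ zeros, which must correspond in order. The ones then fit exactly when $X\subseteq\Gamma(Y)$. What remains is one twin for each $v\in\Gamma(Y)\setminus X$. ∎

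**Definition 6.3.** Let $X_1,\dots,X_m$ be the $k$-cliques of the graph, and put $M=3\lambda$. Define the *blocks*
$$\begin{aligned}B_1(X)&=C_1(X)\,O_4(X)\,O_5(X),\\ B_2(X)&=C_2(X)\,C_5(X)\,O_6(X),\\ B_3(X)&=C_3(X)\,C_6(X)\,C_4(X).\end{aligned}$$
For $t\in[1..3]$, take new opening letters $\mathtt L_t,\mathtt R_t$. Define the *separator* $E_t=\mathtt R_t^M(\mathtt L'_t)^M$ and the *zone*
$$A_t=\mathtt L_t^{Mm}\ B_t(X_1)\,E_t\,B_t(X_2)\,E_t\cdots E_t\,B_t(X_m)\ (\mathtt R'_t)^{Mm}.$$
For a $k$-clique $W$, let $S_W=O_1(W)\,A_1\,O_2(W)\,A_2\,O_3(W)\,A_3$.

**Lemma 6.4.** *Let $D=3M(m-1)+6\lambda$. If $W$ lies in a $4k$-clique, then $S_W$ has a tidy folding of size $D$. Conversely, if $\mathsf{score}(S_W)\ge D$, then $W$ lies in a $4k$-clique.*

*Proof.* Suppose that the $k$-cliques $W,X,Y,Z$ form a $4k$-clique. Select the blocks $B_1(X)$, $B_2(Y)$, $B_3(Z)$. In zone $t$, pair every $\mathtt L'_t$ before the selected block with an $\mathtt L_t$, and every $\mathtt R_t$ after it with an $\mathtt R'_t$, always nesting and using the nearest available letters. This gives $M(m-1)$ pairs per zone, none of which encloses the selected block.

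The gadgets for $W$ and the selected blocks appear in the well-nested order
$$O_1\,C_1\,O_4\,O_5\,O_2\,C_2\,C_5\,O_6\,O_3\,C_3\,C_6\,C_4.$$
So Lemma 6.2 adds $6\lambda$ pairs without crossings. Since $M$ is even and the unselected blocks consist of twins, the folding is tidy.

Conversely, let $F$ be a folding with $|F|\ge D$. Call a block *active* if $F$ pairs one of its letters. The partner of such a letter lies outside the zone, because no zone has both opening and closing letters of one color. In each zone, let the *window* be the shortest interval of blocks that contains all active ones, or any single block if none is active. Let $s$ be the total number of separators inside the three windows.

Every pair on $\mathtt L$- or $\mathtt R$-letters joins a separator to one end of its zone. It encloses all blocks on that side, so none of them is active. Hence the $s$ separators inside the windows are unpaired. Each other separator is in at most $M$ pairs, since a pair from its $\mathtt R_t$ would cross a pair from its $\mathtt L'_t$.

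Every remaining pair uses a colored opening letter in some $O_t(W)$ or in a window. There are at most $6\lambda+2\lambda s$ such letters. Therefore
$$|F|\le M\big(3(m-1)-s\big)+6\lambda+2\lambda s=D-\lambda s.$$
So $s=0$, the windows are single blocks $B_1(X),B_2(Y),B_3(Z)$, and all $6\lambda$ opening letters just counted are paired into these blocks. By Lemma 6.2, applied to each color, any two of $W,X,Y,Z$ are disjoint and completely joined. ∎

**Proof of Main Theorem 3.** By Lemmas 6.1 and 6.4,
$$W\text{ lies in a }4k\text{-clique}\iff\mathsf{score}(S_W)\ge D\iff\mathsf{dyck}(S_W)\le|S_W|/2-D.$$
We may assume $\varepsilon\le1$. Put $k=\lceil5/\varepsilon\rceil$ and $N=n^{k+1}$. The string $S_W$ has length $O(N)$ over 36 letters and can be built in time $O(N)$. Let $W$ run through all $k$-cliques. Each round takes at most $3\lambda=O(n)$ substitutions and one query, for $O(N)$ operations in total. An algorithm as in the statement, for either problem, would detect a $4k$-clique in time $O(n^{(k+1)(4-\varepsilon)})=O(n^{4k-1})$, contrary to Conjecture 1.2. ∎

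## References

* **[ABVW15]** A. Abboud, A. Backurs, V. Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. FOCS 2015. arXiv:1504.01431.
* **[AVW26]** J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
* **[BGMW20]** K. Bringmann, P. Gawrychowski, S. Mozes, O. Weimann. Tree edit distance cannot be computed in strongly subcubic time (unless APSP can). ACM Trans. Algorithms, 2020. arXiv:1703.08940.
* **[BK15]** K. Bringmann, M. Künnemann. Quadratic conditional lower bounds for string problems and dynamic time warping. FOCS 2015.
* **[Cha16]** Y.-J. Chang. Hardness of RNA folding problem with four symbols. CPM 2016. arXiv:1511.04731.
* **[CKM20]** P. Charalampopoulos, T. Kociumaka, S. Mozes. Dynamic string alignment. CPM 2020.
* **[DMRW10]** E. Demaine, S. Mozes, B. Rossman, O. Weimann. An optimal decomposition algorithm for tree edit distance. ACM Trans. Algorithms 6(1).
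* **[HKNS26]** B. Hu, T. Kociumaka, J. Nogler, B. Saha. Tree edit distance: near-linear-time approximate, sublinear, and dynamic. arXiv:2610.22250.
* **[HNS26]** B. Hu, J. Nogler, B. Saha. Hardness of dynamic tree edit distance and friends. ITCS 2026, LIPIcs 362, Article 78. arXiv:2511.09842.
* **[Mao21]** X. Mao. Breaking the cubic barrier for (unweighted) tree edit distance. FOCS 2021. arXiv:2106.02026.
* **[NPS+25]** J. Nogler, A. Polak, B. Saha, V. Vassilevska Williams, Y. Xu, C. Ye. Faster weighted and unweighted tree edit distance and APSP equivalence. STOC 2025. arXiv:2411.06502.
* **[Tai79]** K.-C. Tai. The tree-to-tree correction problem. J. ACM 26(3), 1979.
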